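\documentclass[letterpaper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs,algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\msf}{msf}
\DeclareMathOperator{\dom}{dom}

\title{Optimally Light Edge Fault-Tolerant Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodwin, Dinitz, Koranteng, and Wang recently proved that every $n$-node weighted graph has a $(1+\eps)(2k-1)$-spanner that tolerates $f$ edge faults and weighs $O_\eps(f^{1/2}n^{1/k})$ times as much as the cheapest subgraph preserving connectivity under $2f$ edge faults. They also showed that $2f$ cannot be lowered. The dependence on $f$ remained unclear: their lower bound, under the girth conjecture, is only $\Omega((n/f)^{1/k})$, and they asked whether the true ratio rises or falls with $f$. We close this gap by proving an upper bound of $O(\eps^{-1}(n/f)^{1/k})$. We also bound the ratio against connectivity under $f'$ faults for every $f'\ge 2f$, tightly for fixed odd $k$ and for $k=2$. For multigraphs we determine the ratio up to a constant factor at every stretch, with no conjecture. The proofs apply the strong blocking sets of Bodwin, Dinitz, and Robelle to an exponential-time greedy algorithm, and we then obtain the same bounds for simple graphs in randomized polynomial time.
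\end{abstract}

\section{Introduction}

Throughout, $G=(V,E,w)$ is an undirected $n$-node graph with positive edge weights and at least one edge. Graphs are simple unless we call them multigraphs. A subgraph $H$ on the same nodes is a \emph{$t$-spanner} of $G$ \cite{PS89,PU89} if
$$d_H(u,v)\le t\cdot d_G(u,v)\qquad\text{for all }u,v\in V,$$
and $t$ is its \emph{stretch}. The cost of a spanner is measured either by its number of edges or by its total weight $w(H)$. For the first measure, Alth\"ofer et al.~\cite{ADDJS93} showed that $O(n^{1+1/k})$ edges suffice for stretch $2k-1$. This is optimal under the \emph{girth conjecture} \cite{Erd64}, which asserts that there are graphs with $\Omega(n^{1+1/k})$ edges and no cycle of length at most $2k$. For the second measure, one divides by the weight of a minimum spanning tree and calls the ratio the \emph{lightness}. A line of work including \cite{ENS15,CW18} led to the following bound.

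\begin{theorem}[Light spanners \cite{LS23,Bod25}]\label{thm:light}
For every positive integer $k$ and every $0<\eps\le1$, every connected $n$-node graph has a $(1+\eps)(2k-1)$-spanner of lightness $O(\eps^{-1}n^{1/k})$.
\end{theorem}

Networks lose links, and one would like the stretch guarantee to outlast such losses.

\begin{definition}[EFT Spanners \cite{LNS98,CLPR10}]
A subgraph $H\subseteq G$ is an \emph{$f$-edge fault tolerant ($f$-EFT) $t$-spanner} if $H\setminus F$ is a $t$-spanner of $G\setminus F$ whenever $F\subseteq E$ and $|F|\le f$.
\end{definition}

The number of edges in these spanners has been studied closely. Chechik, Langberg, Peleg, and Roditty \cite{CLPR10} achieved $O(fn^{1+1/k})$ edges at stretch $2k-1$, which was later reduced to $O(f^{1-1/k}n^{1+1/k})$ \cite{BDPW18,BP19,BDR21}. Bodwin, Dinitz, and Robelle \cite{BDR22} then reached $O(k^2f^{\theta}n^{1+1/k}+kfn)$, where, here and below,
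$$\theta=\begin{cases}\frac12-\frac1{2k}& k\text{ is odd}\\ \frac12& k\text{ is even.}\end{cases}$$

Their weight is less well understood. Optimal bounds are known in Euclidean and doubling metrics (see \cite{LST23}), but the first results for general graphs are due to Bodwin, Dinitz, Koranteng, and Wang \cite{BDKW25}. A spanning tree is no longer a useful benchmark, since a $1$-EFT spanner of a triangle must keep its heaviest edge however heavy it is. They therefore compare against a fault-tolerant analogue.

\begin{definition}[Competitive Lightness \cite{BDKW25}]
A subgraph $Q\subseteq G$ is an \emph{$f'$-EFT connectivity preserver} if $Q\setminus F$ and $G\setminus F$ have the same connected components whenever $F\subseteq E$ and $|F|\le f'$. The \emph{$f'$-competitive lightness} of $H\subseteq G$ is $\ell_{f'}(H\mid G)=w(H)/w(Q^*)$, where $Q^*$ is such a preserver of minimum weight.
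\end{definition}

They found a sharp threshold at $f'=2f$. For fixed $f$ and fixed stretch, the $(2f-1)$-competitive lightness of the best $f$-EFT spanner can be linear in $n$. One step higher, the dependence on $n$ from Theorem~\ref{thm:light} returns.

\begin{theorem}[Light EFT upper bounds \cite{BDKW25}]\label{thm:oldub}
Every $n$-node graph has an $f$-EFT $(1+\eps)(2k-1)$-spanner $H$ with $\ell_{2f}(H\mid G)=O_\eps(f^{1/2}n^{1/k})$. For each $\eta>0$, it also has one with $\ell_{(2+\eta)f}(H\mid G)=O_{\eps,\eta}(n^{1/k})$.
\end{theorem}

\begin{theorem}[Light EFT lower bounds \cite{BDKW25}]\label{thm:oldlb}
Assume the girth conjecture, and let $0<\eps\le1/k$. There are $n$-node graphs all of whose $f$-EFT $(1+\eps)(2k-1)$-spanners have $2f$-competitive lightness $\Omega((n/f)^{1/k})$. The same holds with $(2+\eta)f$ in place of $2f$, for fixed $\eta>0$.
\end{theorem}

At the threshold these bounds differ by a factor of $f^{1/2+1/k}$, and they do not even move in the same direction. This is the open problem highlighted in \cite{BDKW25}. Does $2f$-competitive lightness increase or decrease with $f$, and at what rate?

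\begin{table}[t]
\centering
\begin{tabular}{lllcl}
\toprule
\textbf{Lightness $\ell_{f'}$}&$f'$&\textbf{Tight?}&\textbf{Polytime?}&\textbf{Citation}\\
\midrule
$O(f^{1/2}n^{1/k})$&$2f$&&&\cite{BDKW25}\\
$O(fn^{1/k})$&$2f$&&\checkmark&\cite{BDKW25}\\
$O_\eta(n^{1/k})$&$(2+\eta)f$&&\checkmark&\cite{BDKW25}\\
$O((n/f)^{1/k})$&$2f$&all $k$&\checkmark&\textbf{this paper}\\
$O_k\big(1+\frac f{f'}(\frac n{f'})^{1/k}+\frac{f^\theta}{f'}n^{1/k}\big)$&any $f'\ge2f$&odd $k$, $k=2$&\checkmark&\textbf{this paper}\\
\bottomrule
\end{tabular}
\caption{\label{tab:results}Competitive lightness of $f$-EFT $(1+\eps)(2k-1)$-spanners, with the dependence on $\eps$ hidden. Tightness refers to fixed $k$ and fixed small $\eps$. It relies on the girth conjecture, which is known for $k\in\{1,2,3,5\}$. All of the polynomial-time algorithms are randomized.}
\end{table}

\subsection{Our Results}

We show that the lower bound is the truth.

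\begin{theorem}[Main Result]\label{thm:main}
For all positive integers $n,f,k$ with $f\le n$ and all $0<\eps\le1$, every $n$-node graph $G$ has an $f$-EFT $(1+\eps)(2k-1)$-spanner $H$ with
$$\ell_{2f}(H\mid G)=O\left(\eps^{-1}(n/f)^{1/k}\right).$$
The same spanner has $O(k^2f^\theta n^{1+1/k}+kfn)$ edges.
\end{theorem}

So competitive lightness \emph{decreases} with $f$. Since $\ell_{f'}$ is nonincreasing in $f'$, the theorem closes the gap for $(2+\eta)f$ as well. The hidden constants are absolute, and the factor $\eps^{-1}$ is the one already present without faults. In particular, taking $k=\lceil\log_2(2n/f)\rceil$ gives an $f$-EFT spanner of logarithmic stretch whose weight is within a constant factor of the cheapest $2f$-EFT connectivity preserver. Table~\ref{tab:results} compares the old and new bounds.

Our analysis covers the whole range above the threshold, where a second regime appears.

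\begin{theorem}[Full Tradeoff]\label{thm:tradeoff}
Fix $k$ and $0<\eps\le1$. For all positive integers $f$ and $f'\ge2f$, every $n$-node graph $G$ has an $f$-EFT $(1+\eps)(2k-1)$-spanner $H$ with
$$\ell_{f'}(H\mid G)=O_{k,\eps}\left(1+\frac f{f'}\left(\frac n{f'}\right)^{1/k}+\frac{f^\theta}{f'}\,n^{1/k}\right).$$
Assuming the girth conjecture, this is best possible when $\eps\le1/(2k)$ and either $k$ is odd, or $k=2$, or $f'\le f^{k/2}$.
\end{theorem}

In the remaining case, the last term inherits the factor $f^{1/(2k)}$ that separates the size bounds of \cite{BDR22} and \cite{BDPW18} for even $k$. We do not close that gap.

For multigraphs we can avoid both the girth conjecture and any loss in $\eps$. The \emph{weighted girth} of a graph is the minimum, over its cycles, of the weight of the cycle divided by the weight of its heaviest edge \cite{ENS15}. Let $\lambda(n,g)$ be the supremum of the lightness of connected graphs with at most $n$ nodes and weighted girth greater than $g$. The best lightness that can be guaranteed for non-faulty $t$-spanners is exactly $\lambda(n,t+1)$ \cite{ENS15}.

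\begin{theorem}[Multigraphs]\label{thm:multi}
Let $t\ge1$ and $f'\ge2f$, and put $\Lambda=\frac{f+1}{f'+1}\lambda(n,t+1)$. Every $n$-node multigraph has an $f$-EFT $t$-spanner with $f'$-competitive lightness at most $1+4\Lambda$. No bound smaller than $\max\{1,\Lambda\}$ holds for all $n$-node multigraphs.
\end{theorem}

For $f'=2f$ the upper bound is $O(\lambda(n,t+1))$, where \cite{BDKW25} had an additional factor of $f^{1/2}$.

\paragraph{Algorithmic Efficiency.}
The theorems above analyze the greedy algorithm of \cite{BDKW25}, which takes exponential time. Their polynomial-time variant loses a further $f^{1/2}$ at the threshold. Ours loses only a constant.

\begin{theorem}\label{thm:poly}
There is a randomized polynomial-time algorithm that, given $G,f,k,\eps$ and $f'\ge2f$, returns with high probability an $f$-EFT $(1+\eps)(2k-1)$-spanner satisfying the lightness bound of Theorem~\ref{thm:tradeoff}. When $f'=2f$ and $f\le n$, it also satisfies the lightness bound of Theorem~\ref{thm:main}.
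\end{theorem}

\section{Technical Overview}

\paragraph{Background on Strong Blocking Sets.}
A greedy non-faulty spanner has no short cycles. A greedy EFT spanner may have many, but they are all \emph{blocked}: there is a small set of edge pairs, called blocks, such that each short cycle contains both edges of some block \cite{BP19}. The key idea of \cite{BDR22} is to remember the order in which the edges arrived.

\begin{definition}[Strong Blocking Sets \cite{BDR22}]\label{def:sbs}
Let the edges of a graph be totally ordered by weight, with ties broken in a fixed way. A set of edge pairs is a \emph{strong $2k$-blocking set} if every cycle with at most $2k$ edges contains one of the pairs, with one member of that pair being the heaviest edge of the cycle.
\end{definition}

By counting alternating paths, they showed that this extra information forces a smaller density than ordinary blocking sets do.

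\paragraph{Background on Light EFT Spanners.}
The algorithm of \cite{BDKW25} starts from an optimal $2f$-EFT connectivity preserver $Q$ and adds edges greedily. We call the added edges \emph{chords}. Each chord $e$ comes with a set $F_e$ of at most $f$ faults that forced it in. The analysis in \cite{BDKW25} packs $2f+1$ forests into $Q$, using each edge at most twice, and places each chord on forests that avoid $F_e$. Chords on the same forest may still block one another, and these blocks are destroyed by random subsampling. The subsampling is where the factor $f^{1/2}$ is lost. We use the same algorithm and the same forests.

\subsection{Our Approach}

Our first step replaces subsampling with the viewpoint of strong blocking sets. Every block belongs to a chord and points from it to an edge that was already present. So we can place the chords one at a time, in the order of their arrival. When $e$ is placed, each edge of $F_e$ already has its final position, in at most two of the $2f+1$ \emph{layers} (a layer is a forest together with its chords). Some layer thus avoids $F_e$ entirely, and $e$ goes there. A low-weight cycle inside a layer would be blocked at its heaviest chord, which we have just made impossible. No chord is discarded, and the upper bound of Theorem~\ref{thm:multi} follows. The layers resemble the edge-disjoint spanners of \cite{CLPR10}, each grown here from its own forest.

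The second step reduces $n$ to $n/f$, and it must use simplicity. Each endpoint $v$ of a chord has at least $2f+1$ distinct neighbors in $Q$. Let $r(v)$ be the radius that captures three quarters of that number. The sum of the radii is $O(w(Q)/f)$, so every layer can afford to pay it. We sample $O(n/f)$ centers, in the style of \cite{BS07}, and move chord endpoints to nearby centers. With constant probability, the edges used for these moves avoid $F_e$, although $F_e$ may touch all but one of the layers.

An endpoint $v$ can be moved only if $r(v)$ is small compared with the weight of the chord. This leaves three cases.
\begin{enumerate}
\item If both endpoints can move, the chord lives in a graph on the centers, and Theorem~\ref{thm:light} applies.
\item If only one can move, we use the Moore bound to show that only $O(n/f)$ nodes are the fixed endpoint of many such chords in a layer. These nodes become additional centers, and the others pay for their chords from their radii.
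\item If neither can move, the chord's weight is bounded in terms of both radii, so it is enough to \emph{count} such chords. Here we apply the density theorem for strong blocking sets. This case produces the last term of Theorem~\ref{thm:tradeoff}, and the alternating-path bound of \cite{BDR22} is what makes that term tight.
\end{enumerate}

\paragraph{Lower Bounds.}
The matching lower bounds, in Appendix~\ref{app:lb}, are the constructions of \cite{BDKW25} and \cite{BDPW18} evaluated at general $f'$. The new ideas in this paper are all in the upper bounds.

\section{From Greedy to Strong Blocking}\label{sec:greedy}

Fix a total order $\prec$ on $E$ that refines the order by weight. ``Heaviest'' always refers to $\prec$. For an edge set $D$, write $D_{\prec e}=\{e'\in D: e'\prec e\}$. We identify subgraphs with their edge sets.

\begin{algorithm}[ht]
\caption{Light greedy $f$-EFT $t$-spanner \cite{BDKW25}}\label{alg:greedy}
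\begin{algorithmic}
\STATE $Q\gets$ a minimum-weight $f'$-EFT connectivity preserver of $G$
\STATE $H\gets Q$
\FORALL{$e=(u,v)\in E\setminus Q$ in the order $\prec$}
\IF{some $F\subseteq H$ with $|F|\le f$ has $d_{H\setminus F}(u,v)>t\cdot w(e)$}
\STATE add $e$ to $H$
\ENDIF
\ENDFOR
\RETURN $H$
\end{algorithmic}
\end{algorithm}

We need a version of Definition~\ref{def:sbs} that measures cycles by weight and treats $Q$ as present from the start.

\begin{definition}[Strong Blocking over $Q$]\label{def:over}
Let $Q\subseteq H$, and call the edges of $C=H\setminus Q$ \emph{chords}. A \emph{strong $(f,t)$-blocking set for $H$ over $Q$} assigns to each chord $e$ a set $F_e\subseteq Q\cup C_{\prec e}$ with $|F_e|\le f$, such that every cycle of weight at most $(t+1)w(e)$ whose heaviest chord is $e$ contains an edge of $F_e$.
\end{definition}

Deleting $e=(u,v)$ from such a cycle shows that the condition is equivalent to
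\begin{equation}\label{eq:block}
d_{(Q\cup C_{\prec e})\setminus F_e}(u,v)>t\cdot w(e).
\end{equation}

\begin{lemma}\label{lem:greedy}
The output $H$ of Algorithm~\ref{alg:greedy} is an $f$-EFT $t$-spanner, and it has a strong $(f,t)$-blocking set over $Q$.
\end{lemma}
\begin{proof}
Let $|F|\le f$ and $e=(u,v)\in E\setminus F$. Either $e\in H$, or $e$ was rejected, and in both cases $d_{H\setminus F}(u,v)\le t\cdot w(e)$. Summing along shortest paths of $G\setminus F$ gives the stretch bound. For each chord $e$, let $F_e$ be the set that caused its insertion. The spanner at that moment was $Q\cup C_{\prec e}$, so \eqref{eq:block} holds.
\end{proof}

\begin{lemma}[\cite{BDKW25}]\label{lem:conn}
If $Q$ is any $f'$-EFT connectivity preserver of $G$, then the endpoints of each edge of $E\setminus Q$ are $(f'+1)$-edge-connected in $Q$.
\end{lemma}
\begin{proof}
Otherwise some set of at most $f'$ edges of $Q$ separates the endpoints in $Q$. It does not separate them in $G$, where they are joined by an edge outside $Q$.
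\end{proof}

\section{From Strong Blocking Sets to Extremal Weight Bounds}\label{sec:weight}

Let $\mu=\mu(n,f,k)$ be the largest ratio of edges to nodes among graphs $X$ that have at most $n$ nodes and a strong $2k$-blocking set of size at most $f|E(X)|$. This section proves the following theorem.

\begin{theorem}\label{thm:tech}
Let $f'\ge2f$, $0<\eps\le1$ and $t=(1+\eps)(2k-1)$. Let $H$ be an $n$-node graph with a strong $(f,t)$-blocking set over a subgraph $Q$, and suppose that the endpoints of every chord are $(f'+1)$-edge-connected in $Q$. Then the set $C$ of chords satisfies
$$w(C)=O(\eps^{-1})\cdot\left(\frac f{f'}\left(\frac n{f'}\right)^{1/k}+\frac\mu{f'}\right)\cdot w(Q).$$
\end{theorem}

\subsection{Proof Preliminaries}

Put $R=f'+1\ge2f+1$. We use the following known results.

\begin{enumerate}
\item \textbf{Density} (\cite{BP19} and \cite[Theorem 4.1]{BDR22}, respectively). We have
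\begin{equation}\label{eq:mu}
\mu=O\left(f^{1-1/k}n^{1/k}\right)\qquad\text{and}\qquad\mu=O\left(k^2f^\theta n^{1/k}+kf\right).
\end{equation}

\item \textbf{Moore bound.} A graph with $m$ nodes and no cycle of length at most $2k$ has at most $m^{1+1/k}+m\le2m^{1+1/k}$ edges.

\item \textbf{Weighted girth.} A graph of weighted girth greater than $g$ has no $(g-1)$-spanner other than itself. Theorem~\ref{thm:light} therefore gives, for $0<\delta\le1$,
\begin{equation}\label{eq:lambda}
\lambda\big(m,2k(1+\delta)\big)=O\left(\delta^{-1}m^{1/k}\right).
\end{equation}

\item \textbf{Forest packing} (Chekuri and Shepherd \cite{CS09}). In a multigraph with all degrees even, one can find in polynomial time $R$ edge-disjoint forests, each of which connects every $2R$-edge-connected pair of nodes. As in \cite{BDKW25}, we apply this to $Q$ with every edge doubled. We obtain forests $T_1,\dots,T_R\subseteq Q$ such that each edge of $Q$ lies in at most two of them, and each of them connects every pair that is $R$-edge-connected in $Q$. In particular $\sum_iw(T_i)\le2w(Q)$.
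\end{enumerate}

Edges of $Q$ may be heavier than chords, so we need the following flexible form of the weighted girth bound. Write $\msf(A)$ for the weight of a minimum spanning forest of $A$. In multigraphs, loops and pairs of parallel edges count as cycles.

\begin{lemma}\label{lem:red}
Let $g\ge2$, and let $A$ be a weighted multigraph on at most $m$ nodes, some of whose edges are red. Suppose that every cycle containing a red edge weighs more than $g$ times its heaviest red edge. Then the red edges have total weight at most $\lambda(m,g)\cdot\msf(A)$.
\end{lemma}
\begin{proof}
Break ties, let $M$ be the minimum spanning forest of $A$, and let $A'$ consist of $M$ and all red edges. The heaviest edge of a cycle is never in $M$, so the heaviest edge of each cycle of $A'$ is red. Hence each such cycle weighs more than $g$ times its heaviest edge. As $g\ge2$, it has more than two edges. Thus $A'$ is simple, has weighted girth greater than $g$, and has minimum spanning forest $M$. Apply the definition of $\lambda$ to each component.
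\end{proof}

\subsection{Layering Lemma}

This subsection applies to multigraphs and to every $t\ge1$. Let $q=\lfloor R/(f+1)\rfloor\ge1$. Then
\begin{equation}\label{eq:q}
q\ge\frac R{2(f+1)}\qquad\text{and}\qquad R-f\cdot\max\{2,q\}\ge q.
\end{equation}
The second inequality follows from $R\ge2f+1$ when $q=1$, and from $R\ge(f+1)q$ when $q\ge2$.

\begin{lemma}[Layering Lemma]\label{lem:layer}
There are sets $C_1,\dots,C_R\subseteq C$ such that each chord lies in exactly $q$ of them, and $F_e\cap(T_i\cup C_i)=\emptyset$ whenever $e\in C_i$.
\end{lemma}
\begin{proof}
Call $T_i\cup C_i$ the $i$th layer. Start with every $C_i$ empty, and place the chords in the order $\prec$. When we reach $e$, each edge of $F_e$ is either an edge of $Q$, which lies in at most two layers, or an earlier chord, which lies in $q$ layers. By \eqref{eq:q}, at least $q$ layers are disjoint from $F_e$. Add $e$ to $q$ of them. Neither $e$ nor any later chord belongs to $F_e$, so these layers remain disjoint from $F_e$.
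\end{proof}

This already handles multigraphs.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:multi}]
Run Algorithm~\ref{alg:greedy}. Lemmas~\ref{lem:greedy} and~\ref{lem:conn} hold for multigraphs, so Lemma~\ref{lem:layer} applies. In the $i$th layer, color the chords red. A cycle in this layer with heaviest chord $e$ avoids $F_e$, so it weighs more than $(t+1)w(e)$. Also $\msf(T_i\cup C_i)\le w(T_i)$, because $T_i$ connects the endpoints of each chord. Lemma~\ref{lem:red} gives $w(C_i)\le\lambda(n,t+1)\,w(T_i)$. Summing over $i$ yields
$$q\cdot w(C)\le2\lambda(n,t+1)\,w(Q),$$
and \eqref{eq:q} gives $w(H)\le(1+4\Lambda)w(Q)$.
\end{proof}

\subsection{Sampling Lemma for Stars}\label{sec:stars}

From now on $H$ is simple. Let $U$ be the set of nodes of degree at least $R$ in $Q$. It contains every endpoint of a chord. We may assume that $U\neq\emptyset$, so $R<n$. Set
$$s=\lceil3R/4\rceil,\qquad N=\lceil4n/s\rceil,$$
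and note that $f/s<2/3$ and $N\le7n/R$.

For $v\in U$, take the $s$ lightest edges of $Q$ at $v$. Let $\Gamma(v)$ be the set of their other endpoints, and let $r(v)$ be the largest of their weights. Since $Q$ is simple, $|\Gamma(v)|=s$. At least $R-s+1\ge R/4$ edges of $Q$ at $v$ weigh $r(v)$ or more, and each edge has two endpoints, so
\begin{equation}\label{eq:rho}
\rho:=\sum_{v\in U}r(v)\le\frac{8\,w(Q)}R.
\end{equation}

\begin{definition}[Star Systems]
A \emph{star system} is a map $\phi$, defined on a subset $\dom\phi\subseteq U$, that takes at most $N$ distinct values and satisfies $\phi(v)\in\Gamma(v)$. Its values are its \emph{centers}, and its edge set is $E_\phi=\{(v,\phi(v)):v\in\dom\phi\}\subseteq Q$.
\end{definition}

Every star system has $w(E_\phi)\le\rho$.

\begin{lemma}[Sampling Lemma]\label{lem:stars}
There is an efficiently samplable distribution on star systems with the following property. For all distinct $u,v\in U$ that are not adjacent in $Q$, and every set $F$ of at most $f$ edges,
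$$\Pr\big[u,v\in\dom\phi\text{ and }E_\phi\cap F=\emptyset\big]\ge\frac1{1000}.$$
\end{lemma}
\begin{proof}
Order $V$ uniformly at random, and let $Z$ consist of the first $\min\{N,n\}$ nodes. For $x\in U$, let $\psi(x)$ be the first node of $\Gamma(x)$ in this order, so $\psi(x)$ is uniform in $\Gamma(x)$. Independently, make each $x\in U$ \emph{active} with probability $1/10$. If $x$ is active and $\psi(x)\in Z$, set $\phi(x)=\psi(x)$. Otherwise leave $\phi(x)$ undefined.

We may assume that $F\subseteq Q$. Condition on $u$ and $v$ being active, which has probability $1/100$. The desired event can then fail in only three ways.
\begin{itemize}
\item $\psi(u)\notin Z$ or $\psi(v)\notin Z$. This has probability at most $2(1-s/n)^N\le2e^{-4}<0.04$.
\item $(u,\psi(u))\in F$ or $(v,\psi(v))\in F$. No edge of $F$ contains both $u$ and $v$, so this has probability at most $f/s<2/3$.
\item Some active $x\notin\{u,v\}$ has $(x,\psi(x))\in F$. The degrees in $F$ sum to at most $2f$, so this has probability at most $\frac1{10}\cdot\frac{2f}s<2/15$.
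\end{itemize}
These sum to less than $0.84$. The desired event therefore has probability at least $0.16/100$.
\end{proof}

\subsection{Weight Lemma for Long Chords}\label{sec:long}

Put $\delta=\eps/10$. Then
\begin{equation}\label{eq:delta}
t+1\ge2k(1+\eps/2)\ge2k(1+\delta)(1+2\delta).
\end{equation}
Let $e\notin Q$ be an edge with both endpoints in $U$. An endpoint $x$ of $e$ is \emph{movable for $e$} if $r(x)\le\delta w(e)$. The edge is \emph{long} if it has a movable endpoint, and \emph{short} otherwise.

\begin{definition}[Clear Sets]
Let $T\subseteq Q$ be a forest and let $\phi$ be a star system. A set $D$ of long edges is \emph{clear for $(T,\phi)$} if, for each $e=(u,v)\in D$, the nodes $u,v$ belong to $\dom\phi$, are connected in $T$, and satisfy
$$d_{T\cup E_\phi\cup D_{\prec e}}(u,v)>t\cdot w(e).$$
\end{definition}

The next lemma is the reason that $N$ replaces $n$ in our bounds.

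\begin{lemma}[Weight Lemma]\label{lem:clear}
If $D$ is clear for $(T,\phi)$, then $w(D)=O(\eps^{-1}N^{1/k})\cdot(w(T)+\rho)$.
\end{lemma}
\begin{proof}
Let $J=T\cup E_\phi$, so that $w(J)\le w(T)+\rho$ and $J\cap D=\emptyset$. For each $e\in D$, define its \emph{link} $\hat e$ by replacing each movable endpoint $x$ of $e$ with $\phi(x)$. Give the link weight $\hat w(e)=(1+2\delta)w(e)$. The ends of $\hat e$ are joined by a walk consisting of $e$ and at most two edges of $E_\phi$, each of weight at most $\delta w(e)$. We call this walk the \emph{expansion} of $\hat e$. It weighs at most $\hat w(e)$.

Suppose that a closed walk $W$ in $J\cup D$ uses some edge of $D$ and uses no edge of $D$ twice. Let $e$ be the heaviest edge of $D$ on $W$. Removing $e$ leaves a walk between its endpoints in $J\cup D_{\prec e}$. By clearness and \eqref{eq:delta},
\begin{equation}\label{eq:walk}
w(W)>(t+1)w(e)\ge2k(1+\delta)\,\hat w(e).
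\end{equation}

We first treat the edges of $D$ with exactly one movable endpoint. Call the other endpoint the \emph{anchor} of the edge. Form a bipartite multigraph with a copy of each anchor on the left and a copy of each center on the right, and with one edge for each such link. Suppose it has a cycle with at most $2k$ edges, possibly a parallel pair. Concatenating the expansions gives a closed walk of weight at most $2k\,\hat w(e)$, where $e$ is the heaviest edge of $D$ involved. This contradicts \eqref{eq:walk}. So the bipartite graph is simple and has no cycle of length at most $2k$.

Let $S$ be the set of anchors whose degree in this graph exceeds $8N^{1/k}$. We claim that $|S|<N$. Otherwise, $N$ nodes of $S$ together with the centers would span more than $8N^{1+1/k}$ edges on at most $2N$ nodes. The Moore bound allows at most $2(2N)^{1+1/k}\le8N^{1+1/k}$, which proves the claim. An edge with anchor $x$ weighs less than $r(x)/\delta$. Hence the edges with an anchor outside $S$ have total weight at most
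\begin{equation}\label{eq:low}
8N^{1/k}\rho/\delta.
\end{equation}

Let $D'$ consist of all other edges of $D$. Their links have both ends in the set $Y$ formed by $S$ and the centers, and $|Y|\le2N$. Define a multigraph $A$ on $Y$ as follows. Its red edges are the links of $D'$, with weights $\hat w$. In addition, any two distinct nodes $y,y'\in Y$ that are connected in $J$ are joined by a \emph{shortcut} of weight $d_J(y,y')$.

The ends of each link are connected in $J$, so the shortcuts alone span every component of $A$. In each component of $J$, traverse an Euler tour of a doubled spanning tree and list the nodes of $Y$ as they first appear. The shortcuts between consecutive nodes show that $\msf(A)\le2w(J)$.

Now take a cycle of $A$ that contains a link. Replace its links with their expansions and its shortcuts with shortest paths in $J$. This produces a closed walk, of no greater weight, to which \eqref{eq:walk} applies. So the cycle weighs more than $2k(1+\delta)$ times its heaviest red edge. By Lemma~\ref{lem:red} and \eqref{eq:lambda},
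$$w(D')\le\sum_{e\in D'}\hat w(e)\le\lambda\big(2N,2k(1+\delta)\big)\cdot2w(J)=O(\delta^{-1}N^{1/k})\cdot(w(T)+\rho).$$
Adding \eqref{eq:low} completes the proof.
\end{proof}

\subsection{Counting Lemma for Short Chords}

\begin{lemma}[Counting Lemma]\label{lem:short}
For every $V'\subseteq V$, at most $\mu|V'|$ chords have both endpoints in $V'$. Moreover, the short chords have total weight at most $\mu\rho/\delta$.
\end{lemma}
\begin{proof}
Let $X$ be the graph on $V'$ formed by the chords inside $V'$. A cycle of $X$ with at most $2k$ edges and heaviest edge $e$ weighs at most $2k\,w(e)\le(t+1)w(e)$, so it meets $F_e$. Thus the pairs $\{e,e'\}$ with $e\in E(X)$ and $e'\in F_e\cap E(X)$ form a strong $2k$-blocking set for $X$. There are at most $f|E(X)|$ such pairs, so $|E(X)|\le\mu|V'|$.

For $z>0$, let $V_z=\{v\in U:r(v)>\delta z\}$. A short chord of weight greater than $z$ has both endpoints in $V_z$. The total weight of the short chords is therefore
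$$\int_0^\infty\big|\{e\text{ a short chord}:w(e)>z\}\big|\,dz\le\mu\int_0^\infty|V_z|\,dz=\frac{\mu\rho}\delta.\qedhere$$
\end{proof}

\subsection{Putting it Together}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Take the layers from Lemma~\ref{lem:layer}. Let $L$ be the set of long chords, and put $L_i=L\cap C_i$. Draw $\phi$ as in Lemma~\ref{lem:stars}, and define
$$D_i=\{e=(u,v)\in L_i:\ u,v\in\dom\phi\text{ and }E_\phi\cap F_e=\emptyset\}.$$
For $e\in D_i$, the edge set $T_i\cup E_\phi\cup(D_i)_{\prec e}$ is contained in $Q\cup C_{\prec e}$ and avoids $F_e$. By \eqref{eq:block}, $D_i$ is clear for $(T_i,\phi)$. Since $H$ is simple, the endpoints of a chord are not adjacent in $Q$, so each $e\in L_i$ belongs to $D_i$ with probability at least $1/1000$. Taking expectations in Lemma~\ref{lem:clear} gives
\begin{equation}\label{eq:onelayer}
w(L_i)=O(\eps^{-1}N^{1/k})\cdot(w(T_i)+\rho).
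\end{equation}
We sum over the $R$ layers. Each long chord is counted $q$ times, and by \eqref{eq:rho} we have $\sum_i(w(T_i)+\rho)\le10w(Q)$. Using \eqref{eq:q} and $N\le7n/R$,
\begin{equation}\label{eq:long}
w(L)=O\left(\eps^{-1}\cdot\frac f{f'}\left(\frac n{f'}\right)^{1/k}\right)\cdot w(Q).
\end{equation}
By Lemma~\ref{lem:short} and \eqref{eq:rho}, the short chords contribute $O(\eps^{-1}\mu/f')\cdot w(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and the upper bound in Theorem~\ref{thm:tradeoff}]
Run Algorithm~\ref{alg:greedy} with $t=(1+\eps)(2k-1)$. By Lemmas~\ref{lem:greedy} and~\ref{lem:conn}, its output is an $f$-EFT $t$-spanner to which Theorem~\ref{thm:tech} applies, and $\ell_{f'}(H\mid G)=1+w(C)/w(Q)$.

The second bound in \eqref{eq:mu} gives Theorem~\ref{thm:tradeoff}, since $kf/f'\le k$. When $f'=2f$, the first bound in \eqref{eq:mu} gives $\mu/f'=O((n/f)^{1/k})$. This yields the lightness in Theorem~\ref{thm:main}.

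It remains to count edges. Every graph has an $f'$-EFT connectivity preserver with at most $(f'+1)n$ edges \cite{NI92}. A preserver of $Q$ is also a preserver of $G$, and $Q$ has minimum weight, so $|Q|\le(f'+1)n$. Lemma~\ref{lem:short} gives $|C|\le\mu n$, and the size bound follows from \eqref{eq:mu}.
\end{proof}

\section{From Layers to a Polynomial-Time Algorithm}\label{sec:poly}

For long chords, the sets $F_e$ served only to find layers and star systems in which $e$ is clear. An algorithm can search for these directly. We test each edge against a fixed random sample of star systems, adapting the sampling approach of \cite{BDR21}, which was also used in \cite{BDKW25}.

We need two subroutines. First, an $f'$-EFT connectivity preserver of at most twice the minimum weight can be computed in polynomial time \cite{DKK22,DKKN23}. Second, given a graph on $m\le n$ nodes, one can compute in polynomial time an $f$-EFT $(2k-1)$-spanner with at most $\mu'm$ edges, where
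\begin{equation}\label{eq:muprime}
\mu'=O\left(\min\left\{f^{1-1/k}n^{1/k},\ k^{5/2}f^\theta n^{1/k}+k^2f\right\}\right).
\end{equation}
To do so, run the algorithms of \cite{BDR21} and \cite[Theorem 1.6]{BDR22}, and keep the smaller output.

Let $Q$ be the approximate preserver. If $Q=G$, we return it. Otherwise, by Lemma~\ref{lem:conn}, all edges outside $Q$ have their endpoints in $U$. In particular $f'<n$, and all the definitions of Section~\ref{sec:weight} apply.

\begin{algorithm}[ht]
\caption{Polynomial-time light $f$-EFT $t$-spanner, for $t=(1+\eps)(2k-1)$}\label{alg:poly}
\begin{algorithmic}
\STATE compute $Q$, the forests $T_1,\dots,T_R$, and the radii $r(v)$
\STATE draw $P=\lceil8000(2f+3)\ln n\rceil$ independent star systems $\phi_1,\dots,\phi_P$ as in Lemma~\ref{lem:stars}
\STATE $L_1,\dots,L_R\gets\emptyset$
\FORALL{long edges $e=(u,v)\in E\setminus Q$ in the order $\prec$}
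\STATE call $j$ a \emph{witness for $(e,i)$} if $u,v\in\dom\phi_j$ and $d_{T_i\cup E_{\phi_j}\cup L_i}(u,v)>t\cdot w(e)$
\STATE call $i$ \emph{open} if $(e,i)$ has at least $P/2000$ witnesses
\IF{at least $q$ indices are open}
\STATE add $e$ to $L_i$ for exactly $q$ open indices $i$
\ENDIF
\ENDFOR
\FORALL{integers $a$ for which the following graph $G_a$ is nonempty}
\STATE $G_a\gets$ the graph formed by the short edges $(u,v)$ with $2^a<\min\{r(u),r(v)\}\le2^{a+1}$
\STATE $H_a\gets$ an $f$-EFT $(2k-1)$-spanner of $G_a$ as in \eqref{eq:muprime}
\ENDFOR
\RETURN $H=Q\cup\bigcup_iL_i\cup\bigcup_aH_a$
\end{algorithmic}
\end{algorithm}

At most $n$ of the graphs $G_a$ are nonempty, so Algorithm~\ref{alg:poly} runs in polynomial time. Theorem~\ref{thm:poly} follows from the next two lemmas, \eqref{eq:muprime}, and $w(Q)\le2w(Q^*)$.

\begin{lemma}
With probability at least $1-1/n$, the output $H$ is an $f$-EFT $t$-spanner.
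\end{lemma}
\begin{proof}
Given $e=(u,v)\in E\setminus Q$ and a set $F$ of at most $f$ edges, call $j$ \emph{good} if $u,v\in\dom\phi_j$ and $E_{\phi_j}\cap F=\emptyset$. By Lemma~\ref{lem:stars} and a Chernoff bound, fewer than $P/2000$ indices are good with probability at most $\exp(-P/8000)\le n^{-2f-3}$. There are at most $n^{2f+2}$ pairs $(e,F)$. So with probability at least $1-1/n$, every pair has at least $P/2000$ good indices. Assume that this happens.

Let $|F|\le f$, and let $e=(u,v)\notin F$ be an edge of $G$ missing from $H$. It suffices to show that $d_{H\setminus F}(u,v)\le t\cdot w(e)$. If $e$ is short, this follows from the spanner $H_a$ of the graph $G_a$ containing $e$.

Suppose that $e$ is long, and consider the moment when it was rejected. By \eqref{eq:q}, at least $q$ of the sets $T_i\cup L_i$ avoid $F$. Fewer than $q$ indices are open, so one of these sets has an index $i$ that is not open. Then $(e,i)$ has fewer than $P/2000$ witnesses, so some good $j$ is not a witness. Hence $T_i\cup E_{\phi_j}\cup L_i$ contains a path from $u$ to $v$ of weight at most $t\cdot w(e)$. This path lies in $H\setminus F$.
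\end{proof}

\begin{lemma}
The output satisfies $w(H)\le w(Q)+O(\eps^{-1})\cdot\big(\frac f{f'}(\frac n{f'})^{1/k}+\frac{\mu'}{f'}\big)\cdot w(Q)$.
\end{lemma}
\begin{proof}
Let $D_{i,j}$ be the set of edges $e\in L_i$ for which $j$ was a witness for $(e,i)$. All earlier edges of $D_{i,j}$ were in $L_i$ when $e$ was tested, so $D_{i,j}$ is clear for $(T_i,\phi_j)$. Each $e\in L_i$ lies in at least $P/2000$ of these sets. Averaging Lemma~\ref{lem:clear} over $j$ gives \eqref{eq:onelayer}, and summing over $i$ gives \eqref{eq:long}, as before.

The nodes of $G_a$ lie in $U_a=\{v\in U:r(v)>2^a\}$, and its edges weigh less than $2^{a+1}/\delta$. Therefore
$$\sum_aw(H_a)\le\frac{\mu'}\delta\sum_a2^{a+1}|U_a|=\frac{\mu'}\delta\sum_{v\in U}\ \sum_{a:\,2^a<r(v)}2^{a+1}\le\frac{4\mu'\rho}\delta.$$
Now apply \eqref{eq:rho}.
\end{proof}

\appendix

\section{Lower Bounds for Light EFT Spanners}\label{app:lb}

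We verify the lower bounds in Theorems~\ref{thm:tradeoff} and~\ref{thm:multi}. Examples with fewer than $n$ nodes can be padded with isolated nodes. If $G$ is a tree, then every spanner has competitive lightness $1$, which accounts for the constant terms. The next lemma extends the lower bound of \cite{BDKW25} to general $f'$.

\begin{lemma}\label{lem:lb}
Let $f'\ge f$, and let $G_0$ be a connected graph with $m\ge2$ nodes, weighted girth greater than $t+1$, and lightness $\ell$. There is an $m$-node multigraph in which every $f$-EFT $t$-spanner has $f'$-competitive lightness at least $\frac{f+1}{f'+1}\ell$. There is also a simple graph on $m(f'+2)$ nodes for which the same holds with half this bound.
\end{lemma}
\begin{proof}
Let $T$ be a minimum spanning tree of $G_0$. Replace each edge of $T$ with a bundle of $f'+1$ parallel copies, and each other edge with a bundle of $f+1$ copies. The bundles of $T$ stay connected under any $f'$ faults, so they form a preserver of weight $(f'+1)w(T)$.

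Suppose that an $f$-EFT $t$-spanner contains at most $f$ copies of an edge $e$. Fail those copies. Another copy survives in the input, so the spanner has a path of weight at most $t\cdot w(e)$ between the endpoints of $e$ that avoids its bundle. This gives a cycle through $e$ in $G_0$ of weight at most $(t+1)w(e)$, contradicting the weighted girth. So every spanner weighs at least $(f+1)w(G_0)$, which proves the first claim.

For the second, replace each node with a clique on $f'+2$ nodes, and each bundle with a matching of the same size between the two cliques. Choose the clique weights so small that they sum to at most $w(T)$. Each clique is $(f'+1)$-edge-connected, so the cliques and the bundles of $T$ form a preserver. Its weight is at most $2(f'+1)w(T)$. The argument of the previous paragraph, with paths projected to $G_0$, still forces $f+1$ edges from each bundle.
\end{proof}

Letting $\ell$ approach $\lambda(n,t+1)$ in the first claim completes the proof of Theorem~\ref{thm:multi}.

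\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:tradeoff}]
Since $\eps\le1/(2k)$, we have $t=(1+\eps)(2k-1)<2k$. If $n<2(f'+2)$, then the upper bound is $O_{k,\eps}(1)$, because $\theta+1/k\le1$. So assume that $m=\lfloor n/(f'+2)\rfloor\ge2$. It suffices to match each term separately.

The girth conjecture gives a unit-weight graph with $m$ nodes, $\Omega(m^{1+1/k})$ edges, and girth at least $2k+1>t+1$. Its component with the largest ratio of edges to nodes has lightness $\Omega(m^{1/k})$. Lemma~\ref{lem:lb} then gives the lower bound $\Omega\big(\frac f{f'}(\frac n{f'})^{1/k}\big)$. If $k$ is even and $f'\le f^{k/2}$, this term dominates the last one, and we are done.

For odd $k$ and for $k=2$, under the girth conjecture, \cite{BDPW18} gives unit-weight $n$-node graphs whose $f$-EFT $(2k-1)$-spanners all have $\Omega(f^\theta n^{1+1/k})$ edges. With unit weights and $t<2k$, an $f$-EFT $t$-spanner replaces each surviving edge by a path of at most $2k-1$ edges. It is therefore an $f$-EFT $(2k-1)$-spanner. These graphs have $f'$-EFT connectivity preservers of weight at most $(f'+1)n$ \cite{NI92}, so the competitive lightness is $\Omega(f^\theta n^{1/k}/f')$.
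\end{proof}

\end{document}
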